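\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\newcommand{\gldim}{\operatorname{gl.dim.}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
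\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Representation dimension and socles]{Representation dimension under socle equivalence and passage to the socle factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that representation dimension three is invariant under socle
equivalences which respect the Nakayama permutation, for finite
dimensional algebras which need not be selfinjective. For selfinjective
algebras, we show that the representation dimension is upper
semicontinuous under socle deformations. For each $n\geqslant4$, we
construct a symmetric algebra $A$ of representation dimension $n$ such
that $A/\soc A$ has representation dimension at least
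$\lfloor 3n/2\rfloor-1$. We also give a counterexample to the
constructive part of the invariance theorem of Assem, Skowro\'nski and
Trepode.
\end{abstract}

\maketitle

\section{Introduction}

Auslander attached to an Artin algebra its representation dimension and
showed that this number is at most two exactly when the algebra is
representation-finite \cite{Au}. It is always finite \cite{I}, and it can
be arbitrarily large \cite{R1}, \cite{O}. The value three is of
particular importance. It forces the finitistic dimension to be finite
\cite{IT} and, according to a recent preprint \cite{CCWX}, is never
exceeded by tame algebras. Because the invariant is hard to compute, one
looks for operations which do not change it. Stable equivalence is such
an operation \cite{D1}, \cite{Gu}.

This paper is concerned with socle equivalence, which relates two
selfinjective algebras $A$, $A'$ when $A/\soc A\cong A'/\soc A'$. The main
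theorem of Assem, Skowro\'nski and Trepode \cite[Theorem~3.4]{AST}
asserts that then $\repdim A=\repdim A'$, and more precisely that
$N\oplus A'$ is an Auslander generator whenever $N\oplus A$ is one and $N$
has no projective summand. It turns out that the second assertion is false
(Example~\ref{ex:2}), and so is \cite[Proposition~3.1]{AST}, from which
both are deduced (Example~\ref{ex:1}). We know of no other proof of the
first assertion, and we do not use it. We do keep from \cite{AST} the idea
of retaining $N$ and exchanging the projective summands.

Our first result dispenses with selfinjectivity. Let $P$, $P'$ be
projective-injective modules over arbitrary algebras $A$, $A'$. Roughly,
we call $A$ and $A'$ socle equivalent along $P$ and $P'$ if
$A/\soc P\cong A'/\soc P'$, and we call the equivalence \emph{strict} if
corresponding summands of $P$ and $P'$ have isomorphic socles; see
\ref{ss:socle} for the precise definition. For selfinjective algebras,
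strictness says that the Nakayama permutations agree, so it is automatic
if both algebras are weakly symmetric.

\begin{maintheorem}\label{th:A}
Let $A$, $A'$ be finite dimensional algebras over a field which are socle
equivalent along $P$ and $P'$.
\begin{enumerate}[\upshape(a)]
\item If the equivalence is strict, then $\repdim A=3$ if and only if
$\repdim A'=3$. In this case, exchanging $P$ for $P'$ turns the Auslander
generators for $\mod A$ into those for $\mod A'$.
\item Without strictness, $\repdim A\leqslant3$ still implies
$\repdim A'\leqslant4$.
\end{enumerate}
\end{maintheorem}

Approximation resolutions cannot in general be transported from $A$ to
$A'$. We show instead that one single approximation matters, and that its
kernel is a generic extension of two modules which are common to both
algebras.

For arbitrary values of the representation dimension, we obtain
invariance on a dense open set.

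\begin{maintheorem}\label{th:B}
Let $A$ be a selfinjective algebra without simple blocks over an
algebraically closed field. The selfinjective algebras strictly socle
equivalent to $A$ are parametrised by an open subset of an affine space,
on which the representation dimension is upper semicontinuous. In
particular, it is constant, and equal to its minimum, on a dense open
subset.
\end{maintheorem}

The best statement one could hope for is that
$\repdim A=\repdim(A/\soc A)$ for every representation-infinite
selfinjective algebra $A$. This would give invariance under all socle
equivalences at once. The inequality $\leqslant$ holds, by the argument of
Erdmann, Holm, Iyama and Schr\"oer \cite[Proposition~1.2]{EHIS}. We show
that equality fails for every value beyond three, and by an unbounded
amount.

\begin{maintheorem}\label{th:C}
Over any field and for any $n\geqslant4$, there exists a symmetric algebra
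$A$ such that
\[
 \repdim A=n\qquad\text{and}\qquad
 \repdim(A/\soc A)\geqslant\lfloor 3n/2\rfloor-1 .
\]
\end{maintheorem}

These results do not settle the equality $\repdim A=\repdim A'$ for all
socle equivalent selfinjective algebras. We neither prove nor refute it
for equivalences which are not strict, or for special members of the
families of Theorem~\ref{th:B} when the generic value is at least four.

The paper is arranged as follows. Section~\ref{sec:pre} contains the
notation and the background. Theorems~\ref{th:A}, \ref{th:B} and
\ref{th:C} are proved in Sections~\ref{sec:three}, \ref{sec:def} and
\ref{sec:factor}, respectively. The two counterexamples are given in
Section~\ref{sec:ex}.

\section{Approximations and socle equivalence}\label{sec:pre}

\subsection{Notation}
Algebras are basic and finite dimensional over a field $K$, and $\mod A$
is the category of finitely generated right $A$-modules. We write $(-)^*$
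for the $K$-dual, $\tau$ for the Auslander-Reiten translation, $\nu$ for
the Nakayama functor, $\Omega$ for the syzygy and $\T(C)=C\ltimes C^*$ for
the trivial extension. Our general reference is \cite{ARS}.

\subsection{Representation dimension}
For a non-semisimple algebra $A$, the number $\repdim A$ is the least
value of $\gldim\End M$ for a generator-cogenerator $M$ of $\mod A$. A
module attaining it is an \emph{Auslander generator}.

A short exact sequence is \emph{$M$-exact} if it stays exact under
$\Hom_A(M,-)$. For a generator $M$, let $d_M(X)$ be the projective
dimension of $\Hom_A(M,X)$ over $\End M$. This is the least length of a
right $\add M$-approximation resolution of $X$. In particular,
$d_M(X)\leqslant1$ if and only if the kernel of some, and then of every,
right $\add M$-approximation of $X$ lies in $\add M$. We set
$d(M)=\sup_X d_M(X)$.

\begin{theorem}\label{th:known}
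\leavevmode
\begin{enumerate}[\upshape(a)]
\item For a generator-cogenerator $M$ and $d\geqslant0$, we have
$\gldim\End M\leqslant d+2$ if and only if $d(M)\leqslant d$.
\item The representation dimension of a selfinjective algebra is at most
its Loewy length.
\item If $A$, $\Lambda$ are selfinjective and
$\Phi:\underline{\mod}\,A\to\underline{\mod}\,\Lambda$ is a triangle
equivalence, then $d(N\oplus A)=d(\Phi N\oplus\Lambda)$ for all $N$.
\end{enumerate}
\end{theorem}

For (a) and (b), see \cite{Au}, \cite{EHIS}. Part (c), for which see
\cite{D1}, holds because the kernel of a right
$\add(N\oplus A)$-approximation is, in the stable category, the cocone of
a right $\add N$-approximation.

\subsection{Socle equivalence}\label{ss:socle}
Let $P$ be an injective direct summand of $A_A$ without simple summands.
By the rejection lemma \cite{DK}, $\soc P$ is an ideal, and every
indecomposable $A$-module either lies in $\add P$ or is a module over
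$B=A/\soc P$, but not both. For $Q\in\add P$, the radical of $Q$ is a
$B$-module and $\overline Q=Q/\soc Q$ is a projective $B$-module. Let
$P'$ be a summand of the same kind of a second algebra $A'$.

\begin{definition*}
A \emph{socle equivalence along $P$ and $P'$} is an identification
$A/\soc P=B=A'/\soc P'$ such that $\overline P\cong\overline{P'}$ and
$\soc P\cong\soc P'$ as $B$-modules. For $Q\in\add P$, we then denote by
$Q'$ the module in $\add P'$ with $\overline{Q'}\cong\overline Q$. The
equivalence is \emph{strict} if $\soc Q\cong\soc Q'$ for all $Q\in\add P$.
\end{definition*}

For selfinjective algebras without simple blocks, the choice $P=A$,
$P'=A'$ gives the usual notion.

The indecomposable projective $A$-modules outside $\add P$ are the
indecomposable projective $B$-modules outside $\add\overline P$. The
indecomposable injective ones are the injective envelopes over $B$ of the
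simple modules which do not occur in $\soc P$. Hence, up to
multiplicities, the generator-cogenerators of $\mod A$ and $\mod A'$ are
the modules
\[
 M=N\oplus P\qquad\text{and}\qquad M'=N\oplus P',
\]
where $N$ runs through one and the same class of $B$-modules.

Fix such an $N$, and let $X$ be a $B$-module. Choose a right
$\add N$-approximation $u:N_0\to X$, and lift to $X$ a projective cover of
$\Coker u$ in $\mod B$. Because $\add N$ contains the remaining
projectives, this lifting has the form $\overline Q\to X$ with
$Q\in\add P$. Put
\begin{gather*}
 Y=\Ker(N_0\oplus\overline Q\to X),\\
 L=\Ker(N_0\oplus Q\to X),\qquad L'=\Ker(N_0\oplus Q'\to X).
\end{gather*}
The last two morphisms are right approximations by $\add M$ and $\add M'$,
respectively. We have $Y\subseteq N_0\oplus\rad\overline Q$, so that
$L\subseteq N_0\oplus\rad Q$ and $L'\subseteq N_0\oplus\rad Q'$. We thus
get exact sequences \emph{of $B$-modules}
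\begin{equation}\label{eq:LL}
 0\to\soc Q\to L\to Y\to0,\qquad 0\to\soc Q'\to L'\to Y\to0 .
\end{equation}
We regard $\Ext^1_B$ as a subspace of both $\Ext^1_A$ and $\Ext^1_{A'}$.

\section{Invariance of representation dimension three}\label{sec:three}

We keep the notation of \ref{ss:socle}. The first step is a bound which
misses the desired one by a unit.

\begin{lemma}\label{lem:two}
Assume that $d(M)\leqslant1$. Then:
\begin{enumerate}[\upshape(a)]
\item $d(M'\oplus\overline P)\leqslant2$.
\item If the equivalence is strict, then $d(M')\leqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be a $B$-module. The associated module $L$ lies in $\add M$
and is a $B$-module, so it lies in $\add N$. Since $Y$ is a quotient of
$L$, a right $\add N$-approximation $N_1\to Y$ is surjective, and
therefore is a right $\add M$-approximation. Its kernel $N_2$ again lies
in $\add N$. The sequences
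\begin{equation}\label{eq:two}
 0\to N_2\to N_1\to Y\to0,\qquad 0\to Y\to N_0\oplus\overline Q\to X\to0
\end{equation}
are $N$-exact sequences of $B$-modules, hence are
$(M'\oplus\overline P)$-exact. This proves (a).

(b) In view of \eqref{eq:two}, it is enough to show that
$d_{M'}(\overline Q)\leqslant1$ for each indecomposable $Q\in\add P$. We
may assume that $\overline Q\notin\add N$. Then the approximation
$u:N_0\to\overline Q$ is not surjective. In the construction of
\ref{ss:socle} for $X=\overline Q$, we can therefore take the identity of
$\overline Q$, and get $Y\cong N_0$. Put $S=\soc Q\cong\soc Q'$. Up to
sign, the classes $\eta,\eta'\in\Ext^1_B(N_0,S)$ of \eqref{eq:LL} are the
pullbacks along $u$ of
\[
 0\to S\to Q\to\overline Q\to0\qquad\text{and}\qquad
 0\to S\to Q'\to\overline Q\to0 .
\]
As $Q$ is injective, the composition
\[
 \Hom(N,N_0)\to\Hom(N,\overline Q)\to\Ext^1_A(N,S)
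\]
is surjective. Hence $\eta$ induces an epimorphism of $\End N$-modules
$\Hom(N,N_0)\to\Ext^1_B(N,S)$, and for the same reason so does $\eta'$.
Two epimorphisms from the same projective module onto the same module
differ by an automorphism of the former. So $\eta'$ is the pullback of
$\eta$ along an automorphism of $N_0$, and $L'\cong L\in\add N$.
\end{proof}

The next lemma expresses the uniqueness of generic extensions. It is an
instance of the familiar principle that an irreducible variety has at
most one open orbit. We prove it in a way which is valid over every field.

\begin{lemma}\label{lem:generic}
For $i=0,1$, let $0\to S\to L_i\xrightarrow{p_i}Y\to0$ be an exact
sequence in $\mod B$ such that
\[
 \Ext^1_B(L_i,p_i):\Ext^1_B(L_i,L_i)\to\Ext^1_B(L_i,Y)
\]
is injective. Then $L_0\cong L_1$.
\end{lemma}

\begin{proof}
Let $\eta_0,\eta_1$ be the classes of the two sequences. The class
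$(1-t)\eta_0+t\eta_1$ defines an exact sequence of $B[t]$-modules
\[
 0\to S[t]\to\cL\to Y[t]\to0 .
\]
Here $\cL$ is free of finite rank over $K[t]$, with fibres $L_0$ at $t=0$
and $L_1$ at $t=1$.

We claim that any $B$-linear map $\sigma:L_0\to\cL/t^k\cL$ lifts to
$\cL/t^{k+1}\cL$. The sequence
\[
 0\to L_0\xrightarrow{t^k}\cL/t^{k+1}\cL\to\cL/t^k\cL\to0
\]
maps to the analogous sequence for $Y[t]$, the map on the left terms being
$p_0$. The latter sequence splits over $B$. Consequently, the pullback of
the displayed sequence along $\sigma$ lies in the kernel of
$\Ext^1_B(L_0,p_0)$, and so it splits. This proves the claim.

Starting from the identity of $L_0$, we obtain in the limit a
$B[[t]]$-linear map $L_0[[t]]\to\cL\otimes_{K[t]}K[[t]]$. It is bijective
modulo $t$, hence bijective. The Noether-Deuring theorem for
$K(t)\subseteq K((t))$ gives
$L_0\otimes_KK(t)\cong\cL\otimes_{K[t]}K(t)$. Working at $t=1$, we get the
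same for $L_1$. A further application of that theorem, to
$K\subseteq K(t)$, yields $L_0\cong L_1$.
\end{proof}

\begin{theorem}\label{th:three}
Assume that the socle equivalence is strict. Then
$\gldim\End_AM\leqslant3$ if and only if $\gldim\End_{A'}M'\leqslant3$.
\end{theorem}

\begin{proof}
By symmetry, one implication suffices. Assume that $d(M)\leqslant1$ and
put $\Gamma=\End_{A'}M'$. By Lemma~\ref{lem:two}(b), $\Gamma$ has finite
global dimension, which therefore equals the projective dimension of
$\Gamma^*$. Let $X=\tau_{A'}N=\tau_{A'}M'$. A minimal projective
presentation $P_1\to P_0\to M'\to0$ gives an exact sequence
\[
 0\to\Hom(M',X)\to\Hom(M',\nu P_1)\to\Hom(M',\nu P_0)\to\Gamma^*\to0
\]
whose two middle terms are projective. So we only have to prove that
$d_{M'}(X)\leqslant1$.

The module $X$ has no injective summand, so it is a $B$-module. Form the
sequences \eqref{eq:LL} for it. By strictness, they have the same end
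terms. We know that $L\in\add N$, and we want to show that $L'\cong L$.

Since $L\in\add N$, every morphism $L\to X$ lifts to $N_0\oplus Q$. The
corresponding property also holds for $L'$. Indeed, the sequence
\[
 0\to L'\to N_0\oplus Q'\to X\to0
\]
is $N$-exact. By Auslander's defect formula \cite[IV.4]{ARS}, this is
equivalent to saying that every morphism $L'\to\tau_{A'}N=X$ extends to
$N_0\oplus Q'$. Such a morphism thus factors through $\add M'$, and hence
lifts along the approximation $N_0\oplus Q'\to X$.

The long exact sequence of $\Hom_{A'}(L',-)$ now shows that
\[
 \Ext^1_{A'}(L',L')\to\Ext^1_{A'}(L',N_0\oplus Q')=\Ext^1_{A'}(L',N_0)
\]
is injective. The morphism $L'\to N_0$ factors through $Y$, so
$\Ext^1_B(L',L')\to\Ext^1_B(L',Y)$ is injective as well. The same
reasoning over $A$ applies to $L$. Lemma~\ref{lem:generic} gives
$L'\cong L\in\add N$.
\end{proof}

Clearly $A$ is representation-finite if and only if $A'$ is. Thus
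Theorem~\ref{th:A}(a) follows from Theorem~\ref{th:three}, and
Theorem~\ref{th:A}(b) from Lemma~\ref{lem:two}(a).

Over an algebraically closed field, the representation-infinite
selfinjective algebras of tilted type have representation dimension three
\cite{AST1}, \cite{AST2}. We thus recover the following case of
\cite[Corollary~4.2]{AST}.

\begin{corollary}
Over an algebraically closed field, a selfinjective algebra which is
strictly socle equivalent to a representation-infinite selfinjective
algebra of tilted type has representation dimension three.
\end{corollary}

We note that the socle equivalences constructed by Skowro\'nski and
Yamagata from deforming ideals do preserve the Nakayama permutation, see
\cite[Theorem~2.1]{SY}.

\section{Socle deformations of selfinjective algebras}\label{sec:def}

In this section only, $K$ is algebraically closed. Let $A$ be
selfinjective without simple blocks, $I=\soc A$ and $B=A/I$. The
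$B$-bimodule $I$ is the direct sum of the one-dimensional bimodules $e_aI$,
where the $e_a$ form a complete set of primitive orthogonal idempotents. It
is determined by the Nakayama permutation. Every normalised Hochschild
$2$-cocycle $z:B\times B\to I$ defines an algebra $A_z$ on the vector space
$B\oplus I$. Let $\cU$ be the set of those $z$ for which $A_z$ is
selfinjective with socle $I$. Up to isomorphism, the $A_z$ with $z\in\cU$
are the selfinjective algebras strictly socle equivalent to $A$. The
following is the precise form of Theorem~\ref{th:B}.

\begin{theorem}
The set $\cU$ is open in the space of cocycles and, for every $n$, the set
$\{z\in\cU\mid\repdim A_z\leqslant n\}$ is open in $\cU$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a linear form on $B\oplus I$ which is nonzero on each
$e_aI$. If $z\in\cU$, then the $e_aI$ are the only minimal right ideals of
$A_z$, so the form $(x,y)\mapsto\varphi(xy)$ is nondegenerate. Conversely,
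if this form is nondegenerate, then $A_z$ is basic and selfinjective. Its
socle then contains $I$ and has the same dimension. Hence $\cU$ is defined
by the nonvanishing of a determinant.

Fix a $B$-module $N$. For $z\in\cU$, the subalgebra
$\Gamma_z=\End_{A_z}(N\oplus A_z)$ of $\End_K(N\oplus B\oplus I)$ is
defined by linear equations depending polynomially on $z$. Because
$A_z\cong A_z^*$ as right modules,
\[
 \dim\Gamma_z=\dim\End_BN+2\dim N+\dim A
\]
is independent of $z$. So the $\Gamma_z$ form a vector bundle of algebras
over $\cU$. In such a family, the condition $\gldim\Gamma_z\leqslant n$ is
open (compare \cite{Ga}). Indeed, if $\Omega^i_z$ denotes the $i$-th
syzygy in the bar resolution of the bimodule $\Gamma_z$, the condition
says that $\Omega_z^n$ is a projective bimodule. This means that
$\Ext^1(\Omega^n_z,\Omega^{n+1}_z)=0$, and the dimension of this space is
upper semicontinuous. It remains to take the union of these open sets over
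all $N$.
\end{proof}

\section{Socle factors of symmetric algebras}\label{sec:factor}

Every generator of $\mod(A/\soc A)$ contains the cosyzygies of the simple
$A$-modules. To prove Theorem~\ref{th:C}, we first construct a symmetric
algebra $\Lambda$ of representation dimension $n$. We then exhibit
$\Lambda$-modules $\Sigma_j$ which no generator $M$ with small $d(M)$ can
contain. Finally, we use a derived equivalence to turn the $\Sigma_j$ into
cosyzygies of simple modules. Throughout, $n\geqslant4$ and
\[
 d=n-2,\qquad m=\lfloor d/2\rfloor,\qquad s=d+m,\qquad r=2m-1 .
\]

\subsection{Beilinson algebras}
Let $R=K[x_0,\dots,x_s]$. The Beilinson algebra $\Theta$ of $\bP^s$ has
primitive idempotents $e_0,\dots,e_s$, with $e_a\Theta e_b=R_{b-a}$. A
closed point $p\in\bP^s$ gives a module $O_p$. It has the residue field
$\kappa(p)$ at each vertex, and the $x_i$ act by homogeneous coordinates
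of $p$.

For an object $Y$ of a triangulated category, let $\langle Y\rangle_k$
consist of the direct summands of iterated extensions of $k$ objects, each
of which is a finite sum of shifts of $Y$. The following argument is due to
Rouquier \cite{R2} and Krause and Kussin \cite{KK}; see \cite{O} for a
general version. It applies to any value of $s$.

\begin{lemma}\label{lem:ghost}
Let $Y\in D^b(\mod\Theta)$. If $O_p\in\langle Y\rangle_{\ell+1}$ for all
$p$, then $\ell\geqslant s$.
\end{lemma}

\begin{proof}
Beilinson's equivalence
$D^b(\mod\Theta)\simeq D^b(\operatorname{coh}\bP^s)$ \cite{Be} sends $O_p$
to the skyscraper sheaf $\kappa(p)$. Choose $p$ at which all cohomology
sheaves of $Y$ are free. Localising at $p$, we get
$\kappa(p)\in\langle\mathcal O\rangle_{\ell+1}$ over a regular local ring
$\mathcal O$ of dimension $s$. Hence any composition of $\ell+1$ morphisms
which vanish on cohomology, starting at $\kappa(p)$, is zero. But the
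connecting morphisms of a minimal free resolution of $\kappa(p)$ give a
nonzero composition of $s$ such morphisms.
\end{proof}

Put $f=e_m+\dots+e_s$ and
\[
 D=(1-f)\Theta(1-f),\qquad G=(1-f)\Theta f,\qquad F=f\Theta f .
\]
From now on, $j$ ranges over the vertices $0,\dots,m-1$ of $D$. The graded
module $R(-j)_{\geqslant m}$ is a shifted power of the irrelevant ideal.
So its minimal free resolution is linear, the $i$-th term being generated
in degree $m+i$. For degree reasons there are no nonzero homotopies between
these resolutions, so that morphisms lift uniquely to them. Taking the sum
over $j$ and keeping the degrees $m,\dots,s$, we obtain a resolution of
$D$-$F$-bimodules
\[
 0\to U_d\to\dots\to U_1\to U_0\to G\to0,\qquad (U_i)_F\in\add e_{m+i}F .
\]
The sheafification of the resolution of $R(-j)_{\geqslant m}$ is a locally
split resolution of a line bundle. Applying $\Hom(-,\kappa(p))$ to it, we
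find
\begin{equation}\label{eq:point}
 H^i\Hom_F(U_\bullet,O_pf)=
 \begin{cases}O_p(1-f)&\text{if }i=0,\\0&\text{if }0<i<d,\end{cases}
\end{equation}
where the first identification is given by the multiplication in $O_p$.

\subsection{The algebra $\Lambda$}
Let $\widetilde E$ be the matrix algebra with orthogonal idempotents
$\ep_{-r},\dots,\ep_r$ whose diagonal entries are
$\ep_i\widetilde E\ep_i=D$, and whose only other nonzero entries are the
bimodules
\[
 \ep_i\widetilde E\ep_{i+1}=D,\qquad \ep_{-i}\widetilde E\ep_{-i-1}=D^*
 \qquad(0\leqslant i<r).
\]
Let $\delta_i\in\ep_i\widetilde E\ep_{i+1}$ correspond to $1\in D$, and let
$\ep_{i,j}\in\ep_i\widetilde E\ep_i$ correspond to $e_j$. We call $i$ the
\emph{layer} of $\ep_{i,j}$. The sum $U=U_0\oplus\dots\oplus U_r$ is an
$\widetilde E$-$F$-bimodule: we have $\ep_iU=U_i$ for $i\geqslant0$ and
$\ep_iU=0$ for $i<0$, and the $\delta_i$ act by the differentials. Put
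\[
 g=\sum_{i\leqslant2j+1}\ep_{i,j},\qquad E=g\widetilde Eg,\qquad
 C=\begin{pmatrix}E&gU\\0&F\end{pmatrix},\qquad\Lambda=\T(C).
\]
The identity of $\Lambda$ is $g+f$. We write $\Delta=g\Lambda g=\T(E)$.
Observe that $g\Lambda f=gU$, and that $E^*$ acts on it by zero.

\begin{proposition}\label{prop:n}
We have $\repdim\Lambda=n$.
\end{proposition}

\begin{proof}
The $C$-module $E$ has the projective resolution $0\to gU\to gC\to E\to0$.
It follows that $E\oplus fC[1]$ is a tilting complex, with endomorphism
algebra
\[
 C^\sharp=\begin{pmatrix}F&V\\0&E\end{pmatrix},\qquad V=\Hom_F(gU,F).
\]
This is a special case of Ladkani's construction \cite{L}. By \cite{Ri1},
the algebras $\Lambda$ and $\T(C^\sharp)$ are derived equivalent, so their
stable categories are triangle equivalent.

We claim that a nonzero product of elements of $\rad F$, $V$ and $\rad E$
has at most $d$ factors. This is clear for products in $F$. A product in
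$E$ has at most $m$ factors: at most one is off the diagonal, and at most
$m-1$ come from $\rad D$. Suppose now that one factor lies in
$V\ep_{i,j}$, where $0\leqslant i\leqslant2j+1$. As this left module
belongs to $\add Fe_{m+i}$, at most $i$ factors precede that one. If $i=0$,
the total is at most $1+m\leqslant2m$. If $i>0$, at most $m-j$ factors
follow, and none does if $i=r$. The total is then at most
\[
 \begin{cases}
 (2j+1)+1+(m-j)\leqslant2m&\text{if }j\leqslant m-2,\\
 r+1=2m&\text{if }j=m-1 .
 \end{cases}
\]
Since $2m\leqslant d$, the claim follows. So $C^\sharp$ has Loewy length at
most $d+1$, and $\T(C^\sharp)$ has Loewy length at most $d+2$.
Theorem~\ref{th:known} gives $\repdim\Lambda\leqslant n$.

For the other inequality, the variables $x_0,\dots,x_d$ define a subalgebra
of $F$ which is the Beilinson algebra of $\bP^d$. The exact functor
$Y\mapsto Yf$ from $\mod\Lambda$ to modules over this subalgebra has all
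the point modules in its image. For a generator $M$, they therefore lie in
$\langle Mf\rangle_{d(M)+1}$, and Lemma~\ref{lem:ghost} gives
$d(M)\geqslant d$.
\end{proof}

\subsection{The modules $\Sigma_j$}
Left multiplication by the $\delta_i$ yields an exact sequence of
$D$-$E$-bimodules
\[
 0\to L_r\to\dots\to L_0\to Z\to0,\qquad L_i=\ep_i\widetilde Eg,
\]
where $Z=D\oplus D^*$ is supported in the layers $0$ and $-1$. The
$E$-module $e_jL_i$ is projective for $i\leqslant2j+1$. Regarding $Z$ as a
$\Delta$-module, we define
\[
 \Sigma_j=\Omega_\Delta^{2j}(e_jZ)\otimes_\Delta g\Lambda .
\]

\begin{proposition}\label{prop:lower}
If $M$ is a generator of $\mod\Lambda$ such that $\Sigma_j\in\add M$ for
all $j$, then $d(M)\geqslant s$.
\end{proposition}

\begin{proof}
We construct an additive functor $\Psi$ from $\mod\Lambda$ to bounded
complexes of $\Theta$-modules with the following properties:
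\begin{enumerate}[(i)]
\item $\Psi$ sends $M$-exact sequences to short exact sequences;
\item each $O_p$ is a direct summand in $D^b(\mod\Theta)$ of some $\Psi(Y)$.
\end{enumerate}
If $d(M)$ is finite, then all the $O_p$ lie in
$\langle\Psi(M)\rangle_{d(M)+1}$, and Lemma~\ref{lem:ghost} finishes the
proof.

Grade $\Delta=E\oplus E^*$ by placing $E^*$ in degree one. The complex
$L_\bullet\otimes_E\Delta\to Z\to0$ is exact in internal degree zero. We
kill its homology, one homological degree after another, by adding finitely
generated free $D$-$\Delta$-bimodules with generators of positive degree.
The result is a graded bimodule resolution $Q_\bullet\to Z$ whose degree
zero part is $L_\bullet$, and such that $e_jQ_i$ is projective over
$\Delta$ for $i\leqslant2j+1$.

For a $\Lambda$-module $Y$, define a subcomplex $W(Y)$ of
$\Hom_\Delta(Q_\bullet,Yg)$ as follows: $W(Y)^ie_j$ consists of all
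cochains in $\Hom_\Delta(e_jQ_i,Yg)$ if $i<2j$, of the cocycles if $i=2j$,
and is zero if $i>2j$. This is a complex of $D$-modules, because
$e_jDe_k=0$ unless $j\leqslant k$. For $i<2j$, the functor $W(-)^ie_j$ is
exact. The cokernel of $e_jQ_{2j+1}\to e_jQ_{2j}$ is the sum of
$\Omega^{2j}_\Delta(e_jZ)$ and a projective module. So $W(-)^{2j}e_j$ is
the sum of $\Hom_\Lambda(\Sigma_j,-)$ and an exact functor. Therefore $W$
is exact on $M$-exact sequences.

For $i\leqslant2j+1$, restriction to $L_\bullet$ followed by multiplication
gives maps
\[
 \Hom_\Delta(e_jQ_i,Yg)\to\Hom_E(e_jL_i,Yg)=Y\ep_{i,j}
 \to\Hom_F(e_jU_i,Yf).
\]
They are compatible with the differentials and the action of $D$, and so
define a natural morphism of complexes of $D$-modules
\[
 \mu:W(Y)\to\Hom_F(U_\bullet,Yf).
\]
Let $\widetilde W(Y)\to W(Y)$ be obtained by tensoring with a fixed finite
projective bimodule resolution of $D$. We view $F$-modules as
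$\Theta$-modules annihilated by $1-f$, and put
\[
 \Psi(Y)=\Cone\Big(\widetilde W(Y)\otimes_DU_\bullet\longrightarrow
 \big(\widetilde W(Y)\otimes_D(1-f)\Theta\big)\oplus Yf\Big).
\]
The first component is induced by $U_\bullet\to G\subseteq(1-f)\Theta$, and
the second is adjoint to $-\mu$. Property (i) follows from the
corresponding property of $W$.

For (ii), let $Y$ be the $C$-module with $Yf=O_pf$ and
$Yg=\Hom_F(gU,O_pf)$, regarded as a $\Lambda$-module. Then $Yg$ is a graded
$\Delta$-module concentrated in degree zero. The grading splits $W(Y)$ as
$W_0\oplus W_+$, where $W_0$ consists of the maps of degree zero and $W_+$
of those vanishing on $L_\bullet$. The morphism $\mu$ is zero on $W_+$. So
$\Psi(Y)$ has a direct summand $\Psi_0$, given by the same formula with
$W_0$ in place of $W(Y)$.

Moreover, $\mu$ identifies $W_0e_j$ with the canonical truncation in
degrees $\leqslant2j$ of $\Hom_F(e_jU_\bullet,O_pf)$. Since $2j<d$, it
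follows from \eqref{eq:point} that the inclusion of $O=O_p(1-f)$ into $W_0$
is a quasi-isomorphism. Hence $\Psi_0$ is quasi-isomorphic to the cone of
\[
 \widetilde O\otimes_DG\longrightarrow
 \big(\widetilde O\otimes_D(1-f)\Theta\big)\oplus O_pf ,
\]
where $\widetilde O$ is a projective resolution of $O$. Multiplication maps
this cone to $O_p$. This map is a quasi-isomorphism, as one sees by
multiplying with $f$ and with $1-f$.
\end{proof}

\subsection{Changing the simple modules}
We call a finite set of objects of $D^b(\mod\Lambda)$ \emph{realisable} if
some derived equivalence with a symmetric algebra sends its members to
pairwise nonisomorphic simple modules. Subsets and shifts of realisable
sets are realisable. The next lemma is a form of the mutation of
simple-minded collections \cite{KY}, \cite{D2}.

\begin{lemma}\label{lem:mut}
Let $\cX\sqcup\cS$ be realisable and $k\geqslant1$. Suppose given, for each
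$X\in\cX$, a morphism $X^\circ\to X$ such that
\begin{enumerate}[\upshape(a)]
\item its cone lies in the extension closure of
$\cS[1]\cup\dots\cup\cS[k]$;
\item $\Hom(X^\circ,S[i])=0$ for all $S\in\cS$ and $i\leqslant k$.
\end{enumerate}
Then $\{X^\circ\mid X\in\cX\}\sqcup\cS[k]$ is realisable.
\end{lemma}

\begin{proof}
We may assume that $\cX\sqcup\cS$ consists of simple modules over a
symmetric algebra $A$. Let $h$ be the idempotent corresponding to $\cS$,
and $e=1-h$. Put $T_0=hA$, and let $T_i$ be the cone of a minimal left
$\add eA$-approximation of $T_{i-1}$. Then $T=eA\oplus T_k$ is an iterated
mutation of $A$. Because $A$ is symmetric, $T$ is a basic tilting complex
\cite{AI}, and $\End T$ is symmetric \cite{Ri2}. The complex $T_k$ has $hA$
in degree $-k$, and terms from $\add eA$ in the degrees $1-k,\dots,0$.

Hence the $\End T$-modules which vanish at the summand $eA$ correspond to
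the objects $Y[k]$, where $Y$ is an $A$-module with $Ye=0$. In particular,
the members of $\cS[k]$ become simple.

Let $X\in\cX$, and let $L$ correspond to the simple $\End T$-module
attached to the projective cover of $X$, which is a summand of $eA$. Then
$Le\cong Xe$ and $\mathbf R\!\Hom(T_k,L)=0$. By the shape of $T_k$, the
cohomology of $L$ lies in the degrees $1-k,\dots,0$. Apart from one copy of
$X$ in degree zero, all its composition factors lie in $\cS$. For
$S\in\cS$, the objects $L$ and $S[k]$ correspond to distinct simple
modules, so $L$ satisfies (b). In particular, the top of $H^0(L)$ is $X$,
and the resulting morphism $L\to X$ satisfies (a). By (a) and (b), each of
the morphisms $L\to X$ and $X^\circ\to X$ factors uniquely through either
of them. Thus $L\cong X^\circ$.
\end{proof}

\begin{proposition}\label{prop:simple}
There exist a symmetric algebra $A$ and a triangle equivalence
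$\underline{\mod}\,\Lambda\to\underline{\mod}\,A$ which sends each
$\Sigma_j$ to a direct summand of $A/\soc A$.
\end{proposition}

\begin{proof}
Let $S_{i,j}$ be the simple module at $\ep_{i,j}$. Put $\Pi_{0,j}=e_jZ$ and
$\Pi_{i,j}=\ep_{-i,j}E=\ep_{-i,j}C$ for $1\leqslant i\leqslant r$. For such
$i$, the syzygy of $\Pi_{i,j}$ over either of the trivial extensions
$\Lambda$ and $\Delta$ is
\begin{equation}\label{eq:syz}
 \Omega\Pi_{i,j}=(E\ep_{-i,j})^*=e_jD\oplus e_jD^*\cong\Pi_{i-1,j}.
\end{equation}
Set $X_j=\Pi_{r-2j,j}$. This module is supported in the layers $2j-r$ and
$2j-r-1$. Its top is $S_{2j-r,j}$, which does not occur in its radical, and
the top of $\Omega X_j$ is $S_{2j-r+1,j}$.

For $0\leqslant j\leqslant m$, let $\cS_j$ be the set of simple
$\Lambda$-modules other than the tops of $X_l$ and $\Omega X_l$ with
$j\leqslant l<m$. We show by descending induction that
\[
 \{X_l[-1]\mid j\leqslant l<m\}\sqcup\cS_j
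\]
is realisable. This is trivial for $j=m$. Assuming it for $j+1$, we apply
Lemma~\ref{lem:mut} with $k=1$ to the morphism $X_j\to S_{2j-r,j}$ and the
set $\cS=\{X_l[-1]\mid l>j\}\sqcup\cS_j$. Condition (a) holds, because the
composition factors of $\rad X_j$ lie in $\cS_j$. Condition (b) holds,
because $\Hom(X_j,S)=0=\Ext^1(X_j,S)$ for $S\in\cS_j$, and because $X_j$
and $X_l$ have disjoint supports. Shifting the result by $-1$ completes the
induction.

In particular, $\{X_0,\dots,X_{m-1}\}\sqcup\cS$ is realisable, where now
$\cS$ consists of the $S[1]$ with $S$ simple and $Sg=0$. We apply
Lemma~\ref{lem:mut} once more, with $k=r$. By \eqref{eq:syz}, we have
$\Omega^r_\Delta X_j\cong\Omega^{2j}_\Delta(e_jZ)$. So a minimal projective
resolution $P_\bullet$ of $X_j$ over $\Delta$ yields a complex
\[
 X_j^\circ=\big(\Sigma_j\to P_{r-1}\otimes_\Delta g\Lambda\to\dots\to
 P_0\otimes_\Delta g\Lambda\big)
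\]
in the degrees $-r,\dots,0$. Its cohomology in degree zero is
$X_j\otimes_\Delta g\Lambda=X_j$, because
$X_j\otimes_\Delta gU=\ep_{2j-r,j}U=0$. Its remaining cohomology is
annihilated by $g$. Thus $X_j^\circ\to X_j$ satisfies (a). If $Sg=0$, then
$\Hom(X_j^\circ,S[i])\cong\Ext^{i-r}_\Lambda(\Sigma_j,S)$. This vanishes
for $i\leqslant r+1$, since $\Sigma_j$ has a projective presentation in
$\add g\Lambda$. So (b) holds too.

Hence a derived equivalence with some symmetric algebra $A$ makes all the
$X_j^\circ$ simple. It induces a triangle equivalence of stable categories
\cite{Ri1}, and $X_j^\circ\cong\Sigma_j[r]$ modulo perfect complexes. After
composing with a shift, we may assume that each $\Sigma_j$ is sent to the
cosyzygy of a simple module, that is, to a summand of $A/\soc A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $A$ be as in Proposition~\ref{prop:simple}. Then $\repdim A=n$, by
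Proposition~\ref{prop:n} and Theorem~\ref{th:known}(c). Let $N$ be a
generator-cogenerator for $B=A/\soc A$. An $\add N$-approximation
resolution of a $B$-module is also an $\add(N\oplus A)$-approximation
resolution, so $d(N\oplus A)\leqslant d(N)$. Since $B\in\add N$, the
generator of $\mod\Lambda$ which corresponds to $N\oplus A$ has all the
$\Sigma_j$ in its additive closure. Proposition~\ref{prop:lower} yields
$d(N)\geqslant s$. Therefore
$\repdim B\geqslant s+2=\lfloor3n/2\rfloor-1$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that syzygies are not preserved even by a strict
socle equivalence.

\begin{example}\label{ex:1}
For $\lambda\in K\setminus\{0\}$, consider as in \cite[Example~5.3]{AST}
the algebra
\[
 A(\lambda)=K\langle x,y\rangle/(x^2,y^2,xy-\lambda yx).
\]
These local selfinjective algebras have the common socle factor
$B=K[x,y]/(x,y)^2$. The $B$-modules $X_c=B/(x+cy)B$, with $c\in K$, are
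pairwise nonisomorphic. In $A(\lambda)$ we have
$(x+y)(x+cy)=(c\lambda+1)yx$, whence an exact sequence
\[
 0\to X_{-1/\lambda}\to A(\lambda)\to X_1\to0 .
\]
According to \cite[Proposition~3.1]{AST}, there would be an exact sequence
with the same end terms and with middle term $A(\mu)$. This is impossible
for $\mu\neq\lambda$. The error originates in \cite[Lemma~2.4(e)]{AST}: an
isomorphism $\rad P\cong\rad P'$ cannot always be chosen compatibly with
the maps to $P/\soc P=P'/\soc P'$.
\end{example}

The second example disproves the statement on Auslander generators in
\cite[Theorem~3.4]{AST}. It also shows that strictness cannot be omitted
from Theorem~\ref{th:three}.

\begin{example}\label{ex:2}
Take the quiver with vertices $0,\dots,4$ and arrows $\alpha_i:i\to0$ and
$\beta_i:0\to i$, for $1\leqslant i\leqslant4$. For a permutation $\pi$ of
$\{1,\dots,4\}$, let $A_\pi$ be defined by the vanishing of all paths of
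length three and the relations
\[
 \alpha_i\beta_j=0\quad(j\neq\pi(i)),\qquad
 \beta_1\alpha_1=\dots=\beta_4\alpha_4 .
\]
Each $A_\pi$ is selfinjective, and its socle factor $B$ is the radical
square zero algebra of the quiver. The separated quiver consists of two
copies of $\widetilde{\mathbb D}_4$. So $A_\pi$ is representation-infinite
of Loewy length three, and $\repdim A_\pi=3$.

Let $A=A_{\mathrm{id}}$ and $A'=A_{(12)(34)}$. Denote by $S_i$ the simple
modules, by $P_i$ and $P_i'$ their projective covers over $A$ and $A'$, and
by $R_i$ the module of length two with top $S_0$ and socle $S_i$. Thus
$\rad P_1=R_1$, while $\rad P_1'=R_2$. Put
\[
 N=R_1\oplus\bigoplus_{i\neq1}\overline{P_i}\oplus\bigoplus_{i=0}^4S_i .
\]

The modules $P_1$ and $\overline{P_i}$, $i\neq1$, are the indecomposable
projectives over $A/\bigoplus_{i\neq1}\soc P_i$, and $N$ embeds into a sum
of them. An indecomposable submodule of such a sum is either one of these
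projectives or lies in the radical. In the latter case, $\beta_1$ is the
only arrow which can act nontrivially on it, so it is simple or isomorphic
to $R_1$. Hence $\add(N\oplus P_1)$ is closed under submodules. A right
$\add(N\oplus P_1)$-approximation of a $B$-module is surjective, so it is a
right $\add(N\oplus A)$-approximation. It follows that
$d(N\oplus A)\leqslant1$, and $N\oplus A$ is an Auslander generator.

On the other hand, every morphism $N\to\overline{P_1}$ has its image in
$\soc\overline{P_1}=S_0$. So $S_0\oplus P_1'\to\overline{P_1}$ is a right
$\add(N\oplus A')$-approximation. Its kernel is isomorphic to $R_2$, which
is not in $\add(N\oplus A')$. Therefore $N\oplus A'$ is not an Auslander
generator.
\end{example}

\begin{thebibliography}{CCWX}

\bibitem[AI]{AI} T. Aihara, O. Iyama, Silting mutation in triangulated
categories, J. London Math. Soc. 85 (2012) 633--668.

\bibitem[AST]{AST} I. Assem, A. Skowro\'nski, S. Trepode, Invariance of
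representation dimension under socle equivalence of selfinjective algebras,
arXiv:1710.02567.

\bibitem[AST1]{AST1} I. Assem, A. Skowro\'nski, S. Trepode, The
representation dimension of a selfinjective algebra of Euclidean type,
J. Algebra 459 (2016) 157--188.

\bibitem[AST2]{AST2} I. Assem, A. Skowro\'nski, S. Trepode, The
representation dimension of a selfinjective algebra of wild tilted type,
J. Algebra 477 (2017) 163--194.

\bibitem[Au]{Au} M. Auslander, Representation dimension of Artin algebras,
Queen Mary College Mathematics Notes, London, 1971.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. O. Smal\o, Representation
Theory of Artin Algebras, Cambridge University Press, 1995.

\bibitem[Be]{Be} A. A. Beilinson, Coherent sheaves on $\bP^n$ and problems
of linear algebra, Funct. Anal. Appl. 12 (1978) 214--216.

\bibitem[CCWX]{CCWX} L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander-Reiten
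translation and the representation dimension of tame algebras,
arXiv:2611.41684.

\bibitem[DK]{DK} Yu. A. Drozd, V. V. Kirichenko, Finite Dimensional
Algebras, Springer, 1994.

\bibitem[D1]{D1} A. Dugas, Representation dimension as a relative
homological invariant of stable equivalence, Algebr. Represent. Theory 10
(2007) 223--240.

\bibitem[D2]{D2} A. Dugas, Torsion pairs and simple-minded systems in
triangulated categories, arXiv:1207.7338.

\bibitem[EHIS]{EHIS} K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer, Radical
embeddings and representation dimension, Adv. Math. 185 (2004) 159--177.

\bibitem[Ga]{Ga} P. Gabriel, Finite representation type is open, in:
Representations of Algebras, Lecture Notes in Math. 488, Springer, 1975,
132--155.

\bibitem[Gu]{Gu} X. Guo, Representation dimension: an invariant under
stable equivalence, Trans. Amer. Math. Soc. 357 (2005) 3255--3263.

\bibitem[IT]{IT} K. Igusa, G. Todorov, On the finitistic global dimension
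conjecture for Artin algebras, Fields Inst. Commun. 45 (2005) 201--204.

\bibitem[I]{I} O. Iyama, Finiteness of representation dimension, Proc.
Amer. Math. Soc. 131 (2003) 1011--1014.

\bibitem[KY]{KY} S. Koenig, D. Yang, Silting objects, simple-minded
collections, $t$-structures and co-$t$-structures for finite-dimensional
algebras, Doc. Math. 19 (2014) 403--438.

\bibitem[KK]{KK} H. Krause, D. Kussin, Rouquier's theorem on
representation dimension, Contemp. Math. 406 (2006) 95--103.

\bibitem[L]{L} S. Ladkani, Derived equivalences of triangular matrix rings
arising from extensions of tilting modules, arXiv:math/0702060.

\bibitem[O]{O} S. Oppermann, Lower bounds for Auslander's representation
dimension, Duke Math. J. 148 (2009) 211--249.

\bibitem[Ri1]{Ri1} J. Rickard, Derived categories and stable equivalence,
J. Pure Appl. Algebra 61 (1989) 303--317.

\bibitem[Ri2]{Ri2} J. Rickard, Derived equivalences as derived functors,
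J. London Math. Soc. 43 (1991) 37--48.

\bibitem[R1]{R1} R. Rouquier, Representation dimension of exterior
algebras, Invent. Math. 165 (2006) 357--367.

\bibitem[R2]{R2} R. Rouquier, Dimensions of triangulated categories,
J. K-Theory 1 (2008) 193--256.

\bibitem[SY]{SY} A. Skowro\'nski, K. Yamagata, Self-injective algebras with
hereditary stable slice, arXiv:1808.06806.

\end{thebibliography}

\end{document}
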